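\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\spec}{\mathcal{S}}
\newcommand{\lad}{\mathcal{L}}

\begin{document}

\title{Ladder times of L\'evy processes and special subordinators}
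\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ladder time process of a real L\'evy process is a special subordinator. We show that the converse is false, which answers a question recorded by P.~Marchal. In fact, ladder time exponents are nowhere dense among special Bernstein functions, and only the trivial ones are meromorphic. On the other hand, we prove that the converse is true for every complete Bernstein function whose boundary argument is twice continuously differentiable and avoids the extreme values $0$ and $\pi$. In particular, every mixture of stable subordinators is a ladder time process. The L\'evy process is constructed by choosing the curve traced by its characteristic exponent and solving a Dirichlet problem between this curve and the real axis.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article is concerned with an inverse problem in fluctuation theory. The times at which a real L\'evy process $X_t$ reaches a new maximum form the range of a subordinator, the \emph{ladder time process} of $X_t$. Let $\kappa(\tau)$ be its Laplace exponent. By the Wiener--Hopf factorisation, $\tau / \kappa(\tau)$ is the corresponding exponent for $-X_t$. Thus both $\kappa(\tau)$ and $\tau / \kappa(\tau)$ are Bernstein functions, that is, $\kappa$ is \emph{special}. Marchal~\cite{m15} states as an open problem whether every special subordinator is the ladder time process of some L\'evy process. Our first result shows that a typical one is not.

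\begin{theorem}
\label{thm:no}
The function
\begin{equation}
\label{eq:example}
 \kappa(\tau) = \tau + 1 - \tfrac{1}{3} e^{-\tau}
\end{equation}
is a special Bernstein function which is not a ladder time exponent, nor a point-wise limit of ladder time exponents. Furthermore, ladder time exponents form a nowhere dense subset of the set of special Bernstein functions, equipped with the topology of point-wise convergence.
\end{theorem}

The killing and the drift in~\eqref{eq:example} play no role; see Remark~\ref{rem:regular}.

The picture changes for \emph{complete} Bernstein functions. Up to a constant factor, these are the functions
\begin{equation}
\label{eq:cbf}
 \kappa(\tau) = \exp\biggl(\int_0^\infty \biggl(\frac{1}{1 + \lambda} - \frac{1}{\tau + \lambda}\biggr) \theta(\lambda) d\lambda\biggr) ,
\end{equation}
where $\theta$ is a Borel function with values in $[0, 1]$. All of them are special. Our main result asserts that $\theta$ can be prescribed almost at will.

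\begin{theorem}
\label{thm:yes}
Suppose that $\theta : (0, \infty) \to (0, 1)$ is continuous, and that it is of class $C^2$ in a neighbourhood of the (possibly empty) set $\{\lambda : \theta(\lambda) = \tfrac{1}{2}\}$. Then there is a driftless L\'evy process $X_t$ of bounded variation such that
\begin{equation}
\label{eq:rho}
 \pr(X_t > 0) = \pr(X_t \ge 0) = \int_0^\infty t e^{-t \lambda} \theta(\lambda) d\lambda
\end{equation}
for every $t > 0$. The ladder time exponent of $X_t$ is the function~\eqref{eq:cbf}.
\end{theorem}

No condition is imposed on $\theta$ near $0$ or $\infty$. Some assumption on $\theta$ is necessary, however: by the next result, the complete Bernstein functions $(\tau + 1) / (\tau + 2)$, $\tau + \tau / (\tau + 1)$ and $\sqrt{\tau} \tanh \sqrt{\tau}$ are not ladder time exponents.

\begin{theorem}
\label{thm:mero}
Up to a constant factor, the only ladder time exponents which extend to meromorphic functions on $\C$ are $1$, $\tau$, $\tau + a$ and $\tau / (\tau + a)$, where $a > 0$.
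\end{theorem}

These results settle Marchal's question, but they do not amount to a full description of ladder time exponents. In particular, we do not know whether Theorem~\ref{thm:yes} extends to all Borel functions $\theta$ bounded away from $0$ and $1$.

Definitions and three corollaries of Theorem~\ref{thm:yes} are collected in Section~\ref{sec:ladder}. Theorems~\ref{thm:no} and~\ref{thm:mero} are proved in Section~\ref{sec:no}, by elementary means. The construction behind Theorem~\ref{thm:yes} occupies Section~\ref{sec:yes}, except for one estimate of an oscillatory integral, which is postponed to Section~\ref{sec:proof}.

The spatial counterpart of our problem was studied by Vigon~\cite{v02}. He proved that any two subordinators with non-increasing L\'evy densities are the ascending and descending ladder height processes of a (possibly killed) L\'evy process. Theorem~\ref{thm:no} says that the natural temporal analogue of this result fails. For special subordinators we refer to~\cite{sv06,ssv12}. Marchal~\cite{m15} constructed a large family of them with nested ranges, and Deng and Schilling~\cite{ds16} identified this family with the class~\eqref{eq:cbf}.

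The earlier result closest to Theorem~\ref{thm:yes} goes in the opposite direction. Extending the work of Rogers~\cite{r83}, Kwa\'snicki~\cite{k19} proved that if $X_t$ has completely monotone jumps, then its ladder time exponent is a complete Bernstein function; for related results on the lattice, see~\cite{kw26}. His method is to move the contour of Fourier inversion to the curve on which the characteristic exponent is real. Proposition~\ref{prop:contour} below is a form of this deformation. In our setting, however, the exponent is the unknown, and it is not holomorphic near the real line.

We close with a few words on notation. L\'evy processes are real-valued, start at $0$ and are not killed, while subordinators may be killed. We use $t, s$ for time, $\tau$ for the corresponding Laplace variable, $x$ for space and $\xi$ for the Fourier variable. In Sections~\ref{sec:yes} and~\ref{sec:proof}, $s$ stands for $\log \xi$ instead. The letter $C$ denotes an absolute constant, which may change from line to line, and $O(A)$ is a quantity of modulus at most $C A$.

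\section{Essentials of ladder times and special Bernstein functions}
\label{sec:ladder}

\subsection{Ladder time exponents}

Let $X_t$ be a L\'evy process with characteristic exponent $\psi$, so that $\ex e^{i \xi X_t} = e^{-t \psi(\xi)}$. By Fristedt's formula (see~\cite[Chapter~VI]{b96} or~\cite{d07}), the Laplace exponent of its ladder time process is a constant multiple of
\begin{equation}
\label{eq:fristedt}
 \kappa(\tau) = \exp\biggl(\int_0^\infty \frac{e^{-t} - e^{-\tau t}}{t} \, \rho(t) dt\biggr) , \qquad \tau > 0 .
\end{equation}
Here $\rho(t) = \pr(X_t \ge 0)$ for weak ladder times and $\rho(t) = \pr(X_t > 0)$ for strict ones. The two choices lead to different functions $\kappa$ only for compound Poisson processes, and we admit both.

\begin{definition}
A \emph{ladder time exponent} is a positive multiple of~\eqref{eq:fristedt}, for some L\'evy process and either choice of $\rho$. The set of ladder time exponents with $\kappa(1) = 1$ is denoted by $\lad$.
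\end{definition}

Replacing $\rho$ by $1 - \rho$ in~\eqref{eq:fristedt} turns $\kappa(\tau)$ into $\tau / \kappa(\tau)$. Hence $\lad$ is closed under this operation.

\subsection{Special Bernstein functions}

A \emph{Bernstein function} is a function $\kappa > 0$ on $(0, \infty)$ with completely monotone derivative; equivalently, it is the Laplace exponent of a subordinator. It is \emph{special} if $\kappa^*(\tau) = \tau / \kappa(\tau)$ is a Bernstein function too. We write $\spec$ for the set of special Bernstein functions with $\kappa(1) = 1$. Thus, $\lad \subseteq \spec$. The following fact is standard.

\begin{lemma}
\label{lem:rho}
Every $\kappa \in \spec$ is given by~\eqref{eq:fristedt} for a function $\rho$ with values in $[0, 1]$, determined almost everywhere by
\begin{equation}
\label{eq:logder}
 \frac{\kappa'(\tau)}{\kappa(\tau)} = \int_0^\infty e^{-\tau t} \rho(t) dt .
\end{equation}
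Point-wise convergence in $\spec$ is equivalent to weak-$*$ convergence of the corresponding functions $\rho$ in $L^\infty(0, \infty)$.
\end{lemma}

\begin{proof}
The functions $\kappa' / \kappa$ and $(\kappa^*)' / \kappa^*$ are products of completely monotone functions, and their sum is $1 / \tau$. They are therefore Laplace transforms of non-negative measures which add up to the Lebesgue measure. This proves~\eqref{eq:logder}, and~\eqref{eq:fristedt} follows by integration. The kernel in~\eqref{eq:fristedt} is integrable in $t$, so the map $\rho \mapsto \kappa$ is continuous and injective on the weak-$*$ compact set $\{0 \le \rho \le 1\}$. Hence it is a homeomorphism onto its image.
\end{proof}

We call $\rho$ the \emph{positivity function} of $\kappa$ and of its positive multiples.

\subsection{Complete Bernstein functions}

For the representation~\eqref{eq:cbf} we refer to~\cite[Chapter~6]{ssv12}. Such a function $\kappa$ is holomorphic in $\C \setminus (-\infty, 0]$, and $\pi \theta(\lambda) = \Arg \kappa(-\lambda + 0 i)$ for almost all $\lambda > 0$. Since
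\[
 \frac{\kappa'(\tau)}{\kappa(\tau)} = \int_0^\infty \frac{\theta(\lambda)}{(\tau + \lambda)^2} \, d\lambda ,
\]
its positivity function is the right-hand side of~\eqref{eq:rho}. Therefore, the last assertion of Theorem~\ref{thm:yes} is a consequence of~\eqref{eq:rho}. Let us record three applications of that theorem.

\begin{corollary}
If $m$ is a finite non-negative measure on $[0, 1]$ and $m((0, 1)) > 0$, then $\kappa(\tau) = \int_{[0, 1]} \tau^\alpha m(d\alpha)$ is a ladder time exponent.
\end{corollary}

\begin{proof}
The function $\kappa$ is complete Bernstein, and $\kappa(-\lambda + 0 i) = \int_{[0, 1]} \lambda^\alpha e^{i \pi \alpha} m(d\alpha)$ is a smooth function of $\lambda$ with positive imaginary part.
\end{proof}

\begin{corollary}
There is a ladder time exponent $\kappa_0$ with the following property: every complete Bernstein function $\kappa$ with $\kappa(1) = 1$ is the point-wise limit of $\kappa_0(c_n \tau) / \kappa_0(c_n)$ for some sequence $c_n \to 0^+$.
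\end{corollary}

\begin{proof}
Take a countable weak-$*$ dense subset of $\{0 \le \theta \le 1\}$ which consists of smooth functions with values in $(0, 1)$, and list it as $\theta_1, \theta_2, \ldots$, with each element repeated infinitely often. If $a_j \to 0^+$ fast enough, there is a smooth $\theta_0$ with values in $(0, 1)$ such that $\theta_0(a_j \lambda) = \theta_j(\lambda)$ for $1 / j \le \lambda \le j$. Let $\kappa_0$ correspond to $\theta_0$. Then $\kappa_0(c \tau) / \kappa_0(c)$ corresponds to $\theta_0(c \lambda)$, and~\eqref{eq:cbf} is weak-$*$ continuous in $\theta$.
\end{proof}

\begin{corollary}
For every $C^2$ function $\alpha : (0, 1) \to (0, 1)$ there is a random walk $S_n$ such that $\pr(S_n > 0) = \int_0^1 n z^{n - 1} \alpha(z) dz$ for all $n \ge 1$.
\end{corollary}

\begin{proof}
Set $\theta(\lambda) = \alpha(e^{-\lambda})$ and $S_n = X_n$.
\end{proof}

\subsection{Main idea of the proof}

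It is known since the work of Darling~\cite{d52} that when the tails are slowly varying, a sum of independent terms is dominated by the largest one. Suppose that a jump of $X_t$ has \emph{rank} $\lambda$ if larger jumps arrive at rate $\lambda$, and that jumps of rank $\lambda$ are positive with probability $\theta(\lambda)$. The rank of the largest jump before time $t$ has density $t e^{-t \lambda}$. Thus, we can expect~\eqref{eq:rho} to hold approximately. The difficulty is to make it exact for all $t$ at once.

To this end, we work with $\psi$ rather than with the L\'evy measure. By the inversion formula of Gil-Pelaez~\cite{g51},
\begin{equation}
\label{eq:gp}
 \pr(X_t > 0) - \pr(X_t < 0) = \frac{2}{\pi} \int_0^\infty \im e^{-t \psi(\xi)} \, \frac{d\xi}{\xi}
\end{equation}
whenever the integral converges absolutely. The right-hand side is the integral of the harmonic function $\im e^{-t w}$ over the curve $w = \psi(\xi)$, while~\eqref{eq:rho} involves its normal derivative on the real axis. We first choose the curve, and then we let a Dirichlet problem determine its parameterisation, in such a way that the two integrals agree by Green's identity. If the curve is close enough to the real axis, the resulting function $\psi$ turns out to be a characteristic exponent.

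\section{Special subordinators which are not ladder time processes}
\label{sec:no}

\subsection{Supermultiplicativity}

The obstruction that we use is the inequality which underlies Cram\'er's theorem.

\begin{lemma}
\label{lem:super}
If $\kappa$ belongs to the closure of $\lad$ in $\spec$, then its positivity function satisfies
\begin{equation}
\label{eq:super}
 \rho(s + t) \ge \rho(s) \rho(t)
\end{equation}
for almost all pairs $(s, t)$ of positive numbers.
\end{lemma}

\begin{proof}
For $\kappa \in \lad$ this is clear, because $X_{s + t}$ is the sum of independent copies of $X_s$ and $X_t$. Condition~\eqref{eq:super} holds almost everywhere if and only if
\[
 \int_0^\infty \rho(t) \, (\chi_1 * \chi_2)(t) dt \ge \int_0^\infty \rho(t) \chi_1(t) dt \int_0^\infty \rho(t) \chi_2(t) dt
\]
for all non-negative $\chi_1, \chi_2 \in L^1(0, \infty)$. This property is preserved by weak-$*$ limits, and it remains to apply Lemma~\ref{lem:rho}.
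\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:no}]
The function~\eqref{eq:example} is clearly a Bernstein function. Its reciprocal is the Laplace transform of
\[
 u(t) = \sum_{0 \le k \le t} \frac{(t - k)^k e^{-(t - k)}}{3^k k!} \, ,
\]
where $k$ runs over integers, and $u(t) = 0$ for $t < 0$. This function is continuous on $[0, \infty)$, and $v = -u'$ satisfies $v(t) = u(t) - \tfrac{1}{3} u(t - 1)$ for $t > 0$, $t \ne 1$. Hence $v(t) = e^{-t}$ on $(0, 1)$, $v(1^+) = e^{-1} - \tfrac{1}{3} > 0$, and $v$ is locally absolutely continuous on $(1, \infty)$, with
\[
 (e^t v(t))' = \tfrac{1}{3} e^t v(t - 1)
\]
almost everywhere. By induction over unit intervals, $v \ge 0$. It follows that
\[
 \frac{\tau}{\kappa(\tau)} = u(\infty) + \int_0^\infty (1 - e^{-\tau t}) v(t) dt
\]
is a Bernstein function, and so $\kappa$ is special.

Since $\kappa'(\tau) = 1 + \tfrac{1}{3} e^{-\tau}$, formula~\eqref{eq:logder} gives $\rho(t) = u(t) + \tfrac{1}{3} u(t - 1)$. This function is continuous on $(1, \infty)$, and
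\[
 \rho(1^+) = e^{-1} + \tfrac{1}{3} , \qquad \rho(2) = e^{-2} + \tfrac{2}{3} e^{-1} = (\rho(1^+))^2 - \tfrac{1}{9} .
\]
Therefore, \eqref{eq:super} fails for all $s, t > 1$ close to $1$, and Lemma~\ref{lem:super} applies.
\end{proof}

\begin{remark}
\label{rem:regular}
Let $\kappa \in \spec$ and $0 < \delta < \tfrac{1}{2}$, and put $\kappa_\delta(\tau) = \tau^\delta \kappa(\tau^{1 - 2 \delta})$. Then $\kappa_\delta^*(\tau) = \tau^\delta \kappa^*(\tau^{1 - 2 \delta})$. Recall that $f_1(\tau^\alpha) f_2(\tau^\beta)$ is a Bernstein function if $f_1$ and $f_2$ are, $\alpha, \beta > 0$ and $\alpha + \beta \le 1$; see~\cite[Corollary~3.8]{ssv12}. Thus $\kappa_\delta \in \spec$. Both $\kappa_\delta(\tau)$ and $\kappa_\delta^*(\tau)$ lie between $\tau^\delta$ and $\tau^{1 - \delta}$, so the corresponding subordinators have no killing, no drift and infinite L\'evy measure. Since $\kappa_\delta \to \kappa$ as $\delta \to 0^+$, there are counterexamples with all these properties.
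\end{remark}

\subsection{Nowhere density}

We say that a power series $F(z) = \sum_{n \ge 1} f_n z^n$ with $f_n \ge 0$ is \emph{admissible} if the coefficients $u_0, u_1, \ldots$ of $1 / (1 - F(z))$ form a non-increasing sequence. In this case $F(z) < 1$ for $0 \le z < 1$.

\begin{lemma}
\label{lem:adm}
\begin{enumerate}
\item[\textup{(a)}] If $F$ is admissible and $\ell > 0$, then $\kappa_F(\tau) = 1 - F(1 / (1 + \ell \tau))$ is a special Bernstein function.
\item[\textup{(b)}] If $f_n \ge 0$ for all $n$, $f_n = 0$ for $n > N \ge 1$, and $u_0 \ge u_1 \ge \ldots \ge u_N$, then $F$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z = 1 / (1 + \ell \tau)$, and note that $1 - z^n$ is a Bernstein function of $\tau$ for $n \ge 1$. Hence so is $\kappa_F$. The numbers $f_n^* = u_{n - 1} - u_n$ are non-negative, their sum does not exceed $1$, and $(1 - z) / (1 - F(z)) = 1 - \sum_{n \ge 1} f_n^* z^n$. Dividing by $z$, we obtain
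\[
 \frac{\ell \tau}{\kappa_F(\tau)} = \ell \tau + \biggl(1 - \sum_{n \ge 1} f_n^*\biggr) + \sum_{n \ge 1} f_n^* (1 - z^{n - 1}) ,
\]
which proves~(a). Part~(b) follows by induction: for $n > N$,
\[
 u_n = \sum_{k = 1}^N f_k u_{n - k} \le \sum_{k = 1}^N f_k u_{n - 1 - k} = u_{n - 1} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:no}]
We need to approximate a given $\kappa \in \spec$, up to normalisation, by special Bernstein functions which violate~\eqref{eq:super}. By Remark~\ref{rem:regular}, we may assume that $\kappa' > 0$.

\emph{Step 1: discretisation.} For $\ell > 0$ define $F$ and $F^*$ by
\[
 1 - F(z) = \frac{\kappa((1 - z) / \ell)}{\kappa(1 / \ell)} \, , \qquad 1 - F^*(z) = \frac{\kappa^*((1 - z) / \ell)}{\kappa^*(1 / \ell)} \, .
\]
Both series have non-negative coefficients, and $f_1 > 0$. Since $1 / (1 - F(z)) = (1 - F^*(z)) / (1 - z)$, the series $F$ is admissible. Moreover, $\kappa(1 / \ell) \kappa_F(\tau) = \kappa(\tau / (1 + \ell \tau))$ converges to $\kappa(\tau)$ as $\ell \to 0^+$. It therefore suffices to approximate $\kappa_F$ for a fixed $\ell$.

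\emph{Step 2: truncation.} Choose $N$ with $f_N > 0$, either large or, when $F$ is a polynomial, equal to its degree. Let $0 < c < 1$, $\delta > 0$, $M = N + 3$, and
\[
 \tilde{F}(z) = \sum_{n = 1}^N f_n c^n z^n + \delta z^M .
\]
For $c = 1$ and $\delta = 0$ this polynomial is admissible by Lemma~\ref{lem:adm}(b), and its sequence $u_n$ is positive, because $u_n \ge f_1^n$. For $c < 1$ and $\delta = 0$ the sequence becomes $c^n u_n$, which is strictly decreasing. The term $\delta z^M$ does not change the first $M$ entries, and it adds $\delta$ to the next one. By Lemma~\ref{lem:adm}(b), $\tilde{F}$ is admissible for small $\delta$. Clearly, the functions $\kappa_{\tilde{F}}$ approximate $\kappa_F$ point-wise.

\emph{Step 3: failure of~\eqref{eq:super}.} Write $1 - \tilde{F}(z) = \prod_{j = 1}^M (1 - z_j z)$. Then $\kappa_{\tilde{F}}(\tau) = (1 + \ell \tau)^{-M} \prod_{j = 1}^M (1 + \ell \tau - z_j)$, and by~\eqref{eq:logder} the positivity function of $\kappa_{\tilde{F}}$ is given by
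\[
 \rho(\ell t) = e^{-t} \biggl(\sum_{j = 1}^M e^{z_j t} - M\biggr) .
\]
Exactly one of the numbers $z_j$, say $z_1$, is positive, and it is a simple root. Since $1 = |\tilde{F}(1 / z_j)| \le \tilde{F}(1 / |z_j|)$, we have $|z_j| \le z_1$, and so $\re z_j < z_1$ for $j \ge 2$. Thus,
\[
 R(t) = e^{(1 - z_1) t} \rho(\ell t) = 1 + e^{-z_1 t} \biggl(\sum_{j = 2}^M e^{z_j t} - M\biggr)
\]
converges to $1$ as $t \to \infty$. If~\eqref{eq:super} were true almost everywhere, it would hold everywhere by continuity. We would then have $(R(t))^n \le R(n t) \to 1$, that is, $R(t) \le 1$ for all $t$.

The numbers $z_j$ are the roots of $z^3 Q(z) = \delta$, where $Q(z) = z^N - \sum_{n = 1}^N f_n c^n z^{N - n}$ and $Q(0) < 0$. For small $\delta$, three of them are asymptotic to the cube roots of $\delta / Q(0)$, and two of these have arguments close to $\pm \tfrac{\pi}{3}$. Hence $b = \max_{j \ge 2} \re z_j > 0$. By Dirichlet's approximation theorem, there are arbitrarily large $t$ such that $\cos(t \im z_j) \ge \tfrac{1}{2}$ for all $j$. For these $t$ we have $\sum_{j \ge 2} e^{z_j t} \ge \tfrac{1}{2} e^{b t}$, and so eventually $R(t) > 1$. By Lemma~\ref{lem:super}, $\kappa_{\tilde{F}} / \kappa_{\tilde{F}}(1)$ lies outside the closure of $\lad$.
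\end{proof}

\begin{example}
The same obstruction is visible for random walks. The series $F(z) = \tfrac{1}{2} z + \tfrac{1}{4} z^2$ is admissible. If it were the generating function of the first ascending ladder epoch of a random walk $S_n$, then Sparre Andersen's identity $-\log(1 - F(z)) = \sum_{n \ge 1} n^{-1} z^n \pr(S_n > 0)$ would give $\pr(S_2 > 0) = \tfrac{3}{4}$ and $\pr(S_4 > 0) = \tfrac{7}{16} < (\tfrac{3}{4})^2$, which is impossible.
\end{example}

\subsection{Meromorphic exponents}

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
The four functions in the statement correspond to $X_t = -t$, $X_t = t$, the weak ladder times of the negative of a Poisson process, and the strict ladder times of a Poisson process.

Let $\kappa$ be a meromorphic ladder time exponent. Both $\kappa$ and $\kappa^*$ are bounded on $(0, 1)$, so they are holomorphic at $0$. Their product is $\tau$, so one of them does not vanish there. It therefore suffices to show that if $\kappa(0) > 0$, then $\kappa$ is a multiple of $1$ or of $\tau + a$. If $-X_t$ is a subordinator, then either $\rho = 0$ or $\rho(t) = \pr(X_t = 0) = e^{-a t}$, and our claim is true. Otherwise $\pr(X_t > 0) > 0$ for every $t > 0$, and we derive a contradiction.

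In this case the infimum
\[
 e^{-a} = \inf_{q \ge 0} \ex e^{q X_1} \in (0, 1]
\]
is attained at some $q_0 \ge 0$, and $\rho(t) \le e^{-a t}$. By Cram\'er's theorem~\cite[Corollary~2.2.19]{dz98}, $n^{-1} \log \pr(X_n \ge 0) \to -a$. Since $\rho(t) \ge \pr(X_n \ge 0) \pr(X_{t - n} > 0)$ for $n + 1 \le t \le n + 2$, the abscissa of convergence of the integral in~\eqref{eq:logder} is $-a$. The Laplace transform of a non-negative function is singular at its abscissa of convergence~\cite[Chapter~II, Theorem~5b]{w41}. Hence $\kappa' / \kappa$ has a pole at $-a$. As $\kappa(0) > 0$, it follows that $a > 0$ and $q_0 > 0$. In particular, $X_t$ is not deterministic.

The measures $e^{a t + q_0 x} \pr(X_t \in dx)$ are the distributions of a non-deterministic L\'evy process $Y_t$, and
\[
 e^{a t} \rho(t) \le \ex\bigl(e^{-q_0 Y_t} ; \, Y_t \ge 0\bigr) \le \frac{1}{1 - e^{-q_0}} \, \sup_{x \in \R} \pr(x \le Y_t \le x + 1) .
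\]
By the Kolmogorov--Rogozin inequality~\cite[Chapter~III]{p75}, the right-hand side tends to $0$ as $t \to \infty$. Thus $(\tau + a) \kappa'(\tau) / \kappa(\tau) \to 0$ as $\tau$ decreases to $-a$, and so $-a$ is not a pole.
\end{proof}

\section{Construction of the characteristic exponent}
\label{sec:yes}

From now on $\theta$ satisfies the assumptions of Theorem~\ref{thm:yes}. We write $\lambda = e^r$ and
\[
 \thet(r) = \pi \bigl(\theta(e^r) - \tfrac{1}{2}\bigr) \in (-\tfrac{\pi}{2}, \tfrac{\pi}{2}) .
\]

\subsection{The curve}

Let $c_0 \in (0, \tfrac{1}{100}]$ be a small absolute constant, to be fixed in the course of the proof. The constants $C$ below do not depend on $c_0$. We choose three auxiliary functions on $\R$, in the following order.

First, $\eta$ is a smooth function such that
\begin{equation}
\label{eq:eta}
 0 < \eta(r) \le c_0 \min\{\theta(e^r), 1 - \theta(e^r)\} .
\end{equation}

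Second, $\ph$ is a $C^2$ function such that
\begin{equation}
\label{eq:ph}
 |\thet - \ph| \le \eta \ph^2 , \qquad |\ph| \le 2 .
\end{equation}
To obtain it, take a smooth function which approximates $\thet$ on the open set $\{\thet \ne 0\}$ with error at most $\tfrac{1}{4} \eta \thet^2$, and glue it, using a smooth cut-off, with $\thet$ itself near $\{\thet = 0\}$. The result satisfies $|\thet - \ph| \le \tfrac{1}{4} \eta \thet^2$, which implies $\tfrac{1}{2} |\thet| \le |\ph| \le 2$ and hence~\eqref{eq:ph}.

Third, $\eps$ is a smooth positive function such that
\begin{equation}
\label{eq:eps}
 \bigl(\eps + |\eps'| + |\eps''|\bigr) \biggl(1 + |\ph'| + |\ph''| + \frac{|\eta'| + |\eta''|}{\eta}\biggr) \le \eta .
\end{equation}
One can take a sum of integer translates of a fixed bump function, with sufficiently small coefficients. By~\eqref{eq:eps}, on the interval $|r - r_0| \le 2 \eps(r_0)$ the functions $\eps$ and $\eta$ differ from their values at $r_0$ by a factor at most $2$. We use this without further comment.

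We set $\gamma = \eps \ph$. Then
\begin{equation}
\label{eq:gamma}
 |\gamma| \le 2 \eps , \qquad |\gamma'| \le 2 \eta , \qquad |\gamma''| \le 2 \eta ,
\end{equation}
and $\thet = 0$ wherever $\gamma = 0$. Let $\Gamma$ be the graph of $\gamma$ in the plane with coordinates $(r, y)$, and let $\Omega$ be the open set of those $(r, y)$ for which $y$ lies strictly between $0$ and $\gamma(r)$. Thus, $\Omega$ is a union of thin lenses, some above and some below the axis $y = 0$. The exponent $\psi(\xi)$, $\xi > 0$, will trace the image of $\Gamma$ under the map $(r, y) \mapsto e^{r - i y}$.

\subsection{The Dirichlet problem}

Let $h$ be the bounded harmonic function in $\Omega$, continuous in the closure of $\Omega$, with boundary values
\[
 h(r, 0) = \thet(r) , \qquad h(r, \gamma(r)) = 0 .
\]
It exists by Perron's method: the boundary data are continuous, and every boundary point is the endpoint of a vertical segment disjoint from $\Omega$, so it is regular. We compare $h$ with $h_0(r, y) = \ph(r) - y / \eps(r)$. Put $h_1 = h - h_0$, and
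\[
 E(r) = \eps(r) \, \partial_y h_1(r, \gamma(r)) \quad \text{if } \gamma(r) \ne 0 , \qquad E(r) = 0 \quad \text{if } \gamma(r) = 0 .
\]

\begin{lemma}
\label{lem:dirichlet}
The function $E$ is well-defined, $|E| \le C \eta$, and
\begin{equation}
\label{eq:holder}
 |E(r) - E(r_0)| \le C \eta(r_0) \biggl(\frac{|r - r_0|}{\eps(r_0)}\biggr)^{1/2} \qquad \text{if } |r - r_0| \le \eps(r_0) .
\end{equation}
Furthermore, $|\nabla h(r, y)| \le C / |y|$ in $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: a barrier.} Let $m = \eta / \eps^2$. We have $\Delta h_0 = \ph'' + y (\eps'' \eps^{-2} - 2 (\eps')^2 \eps^{-3})$, and $|y| \le 2 \eps$ in $\Omega$. By~\eqref{eq:eps},
\[
 |\Delta h_0| \le 7 \eta^2 / \eps^2 \le m \qquad \text{in } \Omega .
\]
Again by~\eqref{eq:eps}, $\eps |m'| \le 3 \eta m$ and $\eps^2 |m''| \le 13 \eta^2 m$. Let $B(r, y) = m(r) ((\gamma(r))^2 - y^2)$. Using~\eqref{eq:gamma}, we find that in $\Omega$,
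\begin{align*}
 \Delta B & = -2 m + m'' (\gamma^2 - y^2) + 4 m' \gamma \gamma' + 2 m ((\gamma')^2 + \gamma \gamma'') \\
 & \le m (-2 + 52 \eta^2 + 48 \eta^2 + 16 \eta^2) \le -m .
\end{align*}
Therefore, $B \pm h_1$ are bounded superharmonic functions in $\Omega$. They vanish on $\Gamma$. On the axis they are non-negative, because by~\eqref{eq:ph},
\[
 |h_1(r, 0)| = |\thet - \ph| \le \eta \ph^2 = B(r, 0) .
\]
The maximum principle holds for bounded functions on a subset of a strip, and so $|h_1| \le B$ in $\Omega$.

\emph{Step 2: estimates near $\Gamma$.} Suppose that $d = |\gamma(r_0)| > 0$, and write $\eps_0, \eta_0, m_0$ for the values of $\eps, \eta, m$ at $r_0$. The disk of radius $d / 2$ centred at $(r_0, \gamma(r_0))$ does not meet the axis. In its intersection with $\Omega$ we have $|h_1| \le C m_0 d^2$ and $|\Delta h_1| \le C m_0$, and $h_1$ vanishes on $\Gamma$. After a dilation by $1 / d$, the relevant part of $\Gamma$ is a graph with uniformly bounded $C^2$ norm, by~\eqref{eq:gamma}. The boundary $C^{1, 1/2}$ estimate for the Poisson equation~\cite[Corollary~8.36]{gt01} shows that in the concentric disk of radius $d / 4$, the function $h_1$ is $C^1$ up to $\Gamma$, and
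\begin{equation}
\label{eq:schauder}
 |\nabla h_1(P)| \le C m_0 d , \qquad |\nabla h_1(P) - \nabla h_1(P')| \le C m_0 d^{1/2} |P - P'|^{1/2} .
\end{equation}
The first bound gives
\begin{equation}
\label{eq:e}
 |E(r_0)| \le C \eta_0 |\gamma(r_0)| / \eps_0 \le C \eta_0 .
\end{equation}

\emph{Step 3: conclusion.} If $|r - r_0| \le |\gamma(r_0)| / 8$, then~\eqref{eq:holder} follows from~\eqref{eq:schauder} and $d \le 2 \eps_0$. Otherwise $|\gamma(r_0)|$ and $|\gamma(r)|$ are at most $9 |r - r_0|$, and~\eqref{eq:holder} follows from~\eqref{eq:e}, applied at both points.

Finally, let $(r_0, y) \in \Omega$. If $|y| > \tfrac{3}{4} d$, then $|\nabla h| \le |\nabla h_0| + C m_0 d \le C / \eps_0 \le C / |y|$. If $|y| \le \tfrac{3}{4} d$, then the distance from $(r_0, y)$ to $\partial \Omega$ is at least $|y| / 4$, and we apply the interior gradient estimate to the harmonic function $h$, which is bounded by $\tfrac{\pi}{2}$.
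\end{proof}

Define a continuous function $\sigma$ by
\begin{equation}
\label{eq:sigma}
 \sigma = \frac{(1 + (\gamma')^2) (1 - E)}{\eps} \, .
\end{equation}
If $c_0$ is small enough, then $\tfrac{1}{2} \le \eps \sigma \le 2$. Since $h$ vanishes on $\Gamma$, we have $\partial_r h = -\gamma' \partial_y h$ there, and so
\begin{equation}
\label{eq:flux}
 \sigma(r) = -\partial_y h(r, \gamma(r)) + \gamma'(r) \partial_r h(r, \gamma(r)) \qquad \text{if } \gamma(r) \ne 0 .
\end{equation}
In other words, $\sigma(r) dr$ is the flux of $\nabla h$ across $\Gamma$. The function $s(r) = \int_0^r \sigma(r') dr'$ is a $C^1$ diffeomorphism of $\R$, and we can now define
\begin{equation}
\label{eq:psi}
 \psi(e^{s(r)}) = e^{r - i \gamma(r)} , \qquad \psi(0) = 0 , \qquad \psi(-\xi) = \overline{\psi(\xi)} .
\end{equation}
This is a continuous function on $\R$.

\subsection{Contour deformation}

\begin{proposition}
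\label{prop:contour}
For every $t > 0$,
\begin{equation}
\label{eq:contour}
 \int_0^\infty \im e^{-t \psi(\xi)} \, \frac{d\xi}{\xi} = \pi \int_0^\infty t e^{-t \lambda} \bigl(\theta(\lambda) - \tfrac{1}{2}\bigr) d\lambda ,
\end{equation}
and both integrals converge absolutely.
\end{proposition}

\begin{proof}
The function $g(r, y) = \im \exp(-t e^{r - i y})$ is harmonic and odd in $y$, and $\partial_y g(r, 0) = t e^r \exp(-t e^r)$. For $|y| \le 1$ we have $|\nabla g| \le G(r)$ and $|g| \le |y| G(r)$, where $G(r) = t e^r \exp(-\tfrac{1}{2} t e^r)$. Substituting $\xi = e^{s(r)}$ and $\lambda = e^r$, we rewrite~\eqref{eq:contour} as
\begin{equation}
\label{eq:green}
 \int g(r, \gamma(r)) \sigma(r) dr = \int \thet(r) \partial_y g(r, 0) dr ,
\end{equation}
with integration over $\R$. Both integrands are bounded by $4 G(r)$, and both vanish where $\gamma = 0$. Hence it suffices to prove~\eqref{eq:green} on each component $(a, b)$ of $\{\gamma \ne 0\}$. By reflection, we may assume that $\gamma > 0$ on $(a, b)$.

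Let $a < a' < b' < b$ and $0 < c < 1$. The differential form
\[
 (g \, \partial_y h - h \, \partial_y g) dr - (g \, \partial_r h - h \, \partial_r g) dy
\]
is closed in $\Omega$. We integrate it over the boundary of the region $a' < r < b'$, $c \gamma(r) < y < \gamma(r)$. By~\eqref{eq:flux}, on the upper side the form is equal to $-g \sigma dr$.

Consider the lower side. As $h$ is continuous up to the axis, the interior gradient estimate shows that $y |\nabla h(r, y)| \to 0$ as $y \to 0^+$, uniformly in $r \in [a', b']$. Thus, as $c \to 0^+$, the integral over the lower side, from left to right, converges to $-\int_{a'}^{b'} \thet(r) \partial_y g(r, 0) dr$.

By Lemma~\ref{lem:dirichlet}, the integral over the vertical side at $r \in \{a', b'\}$ is at most $C G(r) \gamma(r)$ in modulus. This tends to $0$ as $a' \to a$ and $b' \to b$: the factor $\gamma$ vanishes at a finite endpoint, and $G$ vanishes at an infinite one. Formula~\eqref{eq:green} follows.
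\end{proof}

The last ingredient is the following result, proved in the next section.

\begin{proposition}
\label{prop:levy}
If $c_0$ is small enough, then there is a positive function $\nu$ on $\R \setminus \{0\}$ such that $\int \min\{1, |x|\} \nu(x) dx < \infty$, $\int \nu(x) dx = \infty$, and
\begin{equation}
\label{eq:lk}
 \psi(\xi) = \int_{\R} (1 - e^{i \xi x}) \nu(x) dx , \qquad \xi \in \R .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
By Proposition~\ref{prop:levy}, $\psi$ is the characteristic exponent of a driftless L\'evy process $X_t$ of bounded variation. Its L\'evy measure is infinite, so $\pr(X_t = 0) = 0$ for $t > 0$; see~\cite[Theorem~27.4]{s99}. By~\eqref{eq:gp} and~\eqref{eq:contour},
\[
 2 \pr(X_t > 0) - 1 = 2 \int_0^\infty t e^{-t \lambda} \bigl(\theta(\lambda) - \tfrac{1}{2}\bigr) d\lambda ,
\]
which is~\eqref{eq:rho}.
\end{proof}

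\section{Positivity of the L\'evy measure}
\label{sec:proof}

It remains to prove Proposition~\ref{prop:levy}. We first show that the derivative of $\psi(e^s)$ is locally almost constant, in a H\"older norm. Then we invert the Fourier transform of $\psi'$, and we check that the main term dominates the error.

Throughout this section, functions of $r$ are treated as functions of $s = s(r)$, while primes on $\gamma$, $\eps$ and $\eta$ still refer to derivatives in $r$. We denote
\[
 \beta(s) = \frac{d}{ds} \psi(e^s) , \qquad A(s) = e^r \eps(r) .
\]
The subscript $0$ indicates the value at a fixed point $s_0 = s(r_0)$.

\begin{lemma}
\label{lem:slow}
We have $|\beta(s)| \le C A(s)$ and $A(s) \le A_0 e^{|s - s_0| / 100}$. The function $D(v) = \beta(s_0 + v) - A_0$ satisfies
\begin{equation}
\label{eq:d}
 |D(v)| \le C \eta_0 A_0 e^{|v| / 4} , \qquad |D(v) - D(v')| \le C \eta_0 A_0 e^{|v| / 4} |v - v'|^{1/2}
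\end{equation}
whenever $|v - v'| \le 2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:sigma} and~\eqref{eq:psi},
\[
 \beta = \frac{(1 - i \gamma') e^{r - i \gamma}}{\sigma} = A (1 + R) , \qquad \text{where} \qquad 1 + R = \frac{e^{-i \gamma}}{(1 + i \gamma') (1 - E)} \, .
\]
Recall that $0 < dr / ds \le 2 \eps$. By~\eqref{eq:gamma} and Lemma~\ref{lem:dirichlet},
\[
 |R(s)| \le C \eta(s) , \qquad |R(s) - R(s')| \le C \eta(s) |s - s'|^{1/2} \quad \text{if } |s - s'| \le \tfrac{1}{4} .
\]
By~\eqref{eq:eta} and~\eqref{eq:eps},
\[
 \biggl|\frac{d \log A}{ds}\biggr| \le 2 (\eps + |\eps'|) \le 2 \eta \le \frac{1}{100} \, , \qquad \biggl|\frac{d \log \eta}{ds}\biggr| \le \frac{2 \eps |\eta'|}{\eta} \le 2 \eta \le \frac{1}{100} \, .
\]
Hence at $s = s_0 + v$ we have $A \le A_0 e^{|v| / 100}$, $\eta \le \eta_0 e^{|v| / 100}$ and $|dA / ds| \le 2 \eta_0 A_0 e^{|v| / 50}$. Since $D = (A - A_0) + A R$, these bounds give~\eqref{eq:d} for $|v - v'| \le \tfrac{1}{4}$. The case $|v - v'| \le 2$ follows by subdivision.
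\end{proof}

For $\xi > 0$ we have $\psi'(\xi) = \beta(\log \xi) / \xi$. Since $A \, ds \le 2 e^r dr$, the function $\psi'$ is integrable near $0$. By Lemma~\ref{lem:slow}, it is square integrable near infinity. Thus, $\psi$ is locally absolutely continuous on $\R$, and $\psi' \in L^1(\R) + L^2(\R)$. Consequently, the inverse Fourier transform of $i \psi'$ is a function. Because $\psi(-\xi) = \overline{\psi(\xi)}$, it is equal almost everywhere to
\[
 k(x) = \frac{1}{\pi} \re \int_0^\infty i \psi'(\xi) e^{-i \xi x} d\xi ,
\]
provided that this improper integral converges for $x \ne 0$.

\begin{lemma}
\label{lem:k}
The above integral converges for every $x \ne 0$, and
\[
 k(e^{-s_0}) = A_0 \bigl(\theta(e^{r_0}) + O(\eta_0)\bigr) , \qquad -k(-e^{-s_0}) = A_0 \bigl(1 - \theta(e^{r_0}) + O(\eta_0)\bigr) .
\]
\end{lemma}

\begin{proof}
Let $x = \pm e^{-s_0}$, and substitute $\xi = e^{s_0} z$. Since $\int_0^1 \beta(s_0 + \log z) z^{-1} dz = \psi(e^{s_0})$, we have
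\[
 \int_0^\infty \psi'(\xi) e^{-i \xi x} d\xi = \psi(e^{s_0}) + A_0 \biggl(\int_0^1 \frac{e^{\mp i z} - 1}{z} \, dz + \int_1^\infty \frac{e^{\mp i z}}{z} \, dz\biggr) + I_1 + I_2 ,
\]
where, with $q(z) = D(\log z) / z$,
\[
 I_1 = \int_0^1 q(z) (e^{\mp i z} - 1) dz , \qquad I_2 = \int_1^\infty q(z) e^{\mp i z} dz .
\]
By~\eqref{eq:d}, $|I_1| \le C \eta_0 A_0 \int_0^1 z^{-1/4} dz$. For $z \ge 1$, the same estimates give
\[
 |q(z)| \le C \eta_0 A_0 z^{-3/4} , \qquad |q(z) - q(z + \pi)| \le C \eta_0 A_0 z^{-5/4} .
\]
A shift by half of the period shows that $I_2$ converges, and that
\[
 2 I_2 = \int_1^\infty \bigl(q(z) - q(z + \pi)\bigr) e^{\mp i z} dz + \int_1^{1 + \pi} q(z) e^{\mp i z} dz = O(\eta_0 A_0) .
\]
We multiply by $i$, take the real part and use $\int_0^\infty z^{-1} \sin z \, dz = \tfrac{\pi}{2}$ to obtain
\[
 \pi k(\pm e^{-s_0}) = -\im \psi(e^{s_0}) \pm \tfrac{\pi}{2} A_0 + O(\eta_0 A_0) .
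\]
Finally, by~\eqref{eq:psi}, \eqref{eq:ph} and~\eqref{eq:eps},
\[
 -\im \psi(e^{s_0}) = e^{r_0} \sin(\eps_0 \ph_0) = A_0 \bigl(\ph_0 + O(\eps_0^2)\bigr) = A_0 \bigl(\thet_0 + O(\eta_0)\bigr) .
\]
Since $\thet_0 / \pi = \theta(e^{r_0}) - \tfrac{1}{2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levy}]
By~\eqref{eq:eta}, we can fix $c_0$ so small that the error terms in Lemma~\ref{lem:k} are at most $\tfrac{1}{2} \min\{\theta(e^{r_0}), 1 - \theta(e^{r_0})\}$ in modulus. Then $\nu(x) = k(x) / x$ is positive, and for $x = e^{-s}$,
\[
 \tfrac{1}{2} A(s) \le x \bigl(\nu(x) + \nu(-x)\bigr) \le \tfrac{3}{2} A(s) .
\]
Recall that $\tfrac{1}{2} e^r dr \le A \, ds \le 2 e^r dr$. The lower bound implies that $\int \nu(x) dx = \infty$. By the upper bound and Lemma~\ref{lem:slow},
\[
 \int_{\R} \min\{1, |x|\} \nu(x) dx \le \frac{3}{2} \int_{-\infty}^0 A(s) ds + \frac{3}{2} \int_0^\infty e^{-s} A(s) ds < \infty .
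\]
Therefore, the right-hand side of~\eqref{eq:lk} is a continuous function of at most linear growth, which vanishes at $0$. Its distributional derivative is $-i$ times the Fourier transform of $x \nu(x) = k(x)$. By the definition of $k$, this is equal to $\psi'$. Since $\psi$ is continuous and $\psi(0) = 0$, formula~\eqref{eq:lk} follows.
\end{proof}

\end{document}
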